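# Localisation of cooperative sequential adsorption on arbitrary graphs and in Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-term behaviour of the growth model of Costa, Menshikov, Shcherbakov and Vachkovskaia on every finite graph, for all nonzero site parameters, attractive or repulsive. For a generic symmetric interaction matrix, we show that the process localises on the support of a local maximum of the associated quadratic form. We also prove localisation for the continuum adsorption process that motivated these models. In every dimension its particles condense onto a random maximal set of unit diameter, which on a torus is a convex body of constant width.

## 1. Introduction

### Models and previous results

Let $G$ be a finite graph with vertex set $V$. Write $N[i]$ for the set consisting of $i$ and its neighbours, and $x(P)=\sum_{i\in P}x_i$. In the *graph model*, particles arrive one at a time. In configuration $X(n)=x\in\mathbb Z_+^V$, the next particle goes to site $i$ with probability proportional to
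$$\Gamma_i(x)=\exp\big(\lambda_i\,x(N[i]))\big.. \tag{1}$$
The basic question is which sites receive infinitely many particles, and in what proportions. The best previous results are as follows; see also the survey [10].

* Shcherbakov and Volkov [11] treated the cycle with constant $\lambda$. For $\lambda>0$ they proved localisation on an edge. For $\lambda<0$ they proved that the height differences are transient.
* Costa, Menshikov, Shcherbakov and Vachkovskaia [2] treated the cycle with arbitrary positive $\lambda_i$. They proved localisation on a site or an edge.
* Menshikov and Shcherbakov [7] treated general graphs with homogeneous attractive rates $\exp(\alpha x_i+\beta\sum_{j\sim i}x_j)$, where $\alpha,\beta>0$. They proved localisation on a site if $\beta<\alpha$, and on a maximal clique otherwise.

These models are discrete versions of *continuum cooperative sequential adsorption*. There, a new point has density proportional to $\beta_{k(x)}$, where $k(x)$ counts the earlier points within distance $1$ of $x$. Limit theorems are known when $\beta_k$ has a positive finite limit [9] or vanishes for large $k$ (see [10]). The analogue of (1) is $\beta_k=e^{\lambda k}$. Its limit $\lambda=\infty$, in which no two points can be more than $1$ apart, is Tóth's diminishing process [4], where a limit of constant width is easy to obtain. I know of no localisation theorem for finite $\lambda$.

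### New results

Assume that all $\lambda_i\neq0$. Call a nonempty $S\subseteq V$ *admissible* in the following cases.

* If some $\lambda_i>0$: $S$ is a clique on which $\lambda$ is constant and positive.
* If all $\lambda_i<0$: every component of the induced graph $G[S]$ is a clique on which $\lambda$ is constant.

For admissible $S$ and $x\in\mathbb Z_+^V$, let $\nu=\nu^{S,x}$ be the probability vector with support $S$ and
$$\nu_i\ \propto\ \frac1{|\lambda_i|}\,\frac{\Gamma_i(x)}{\sum_{k\in N[i]\cap S}\Gamma_k(x)},\qquad i\in S.$$
The quantity $\lambda_i\nu(N[i])$ is the same for all $i\in S$. Call $\nu$ *stable* if this quantity is strictly smaller at every site outside $S$.

**Theorem A (all graphs).** For every finite graph and all nonzero real $\lambda_i$, almost surely $X(n)/n$ converges to a stable vector $\nu^{S,x}$ with $x\ge X(0)$, and only finitely many particles are placed outside $S$. Every such vector occurs with positive probability.

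Next let $B$ be any real symmetric matrix, and let $w_i>0$ and $b\in\mathbb R^V$. Consider the rates $e^{Y_i(n)}$, where
$$Y(n)=b+Bz(n),\qquad z_i(n)=w_iX_i(n). \tag{2}$$
Put $q(x)=x^{\mathsf T}Bx$, and let $\Delta_U$ be the simplex of probability vectors on $U\subseteq V$.

Call $U$ a *core* if $q$ is strictly concave on $\Delta_U$ and its maximiser $\pi$ there has support $U$. Its *value* is $q(\pi)$, and $(B\pi)_i=q(\pi)$ for $i\in U$. Call $B$ *nonresonant* if $(B\pi)_j\ne q(\pi)$ for every core $U$ and every $j\notin U$.

**Theorem B (general interactions).** If $B$ is nonresonant, then almost surely there is a local maximiser $\pi$ of $q$ on $\Delta_V$ such that only finitely many particles are placed outside its support, and
$$X_i(n)=\frac{\pi_i/w_i}{\sum_k\pi_k/w_k}\,n+O(\log n).$$
Every local maximiser occurs with positive probability.

A resonance makes the submatrix $B_{U\cup\{j\}}$, with column $j$ replaced by ones, singular. These determinants are nonzero at $B=I$. So Theorem B covers all symmetric matrices outside a proper algebraic set. On any given graph it covers the $(\alpha,\beta)$ model, with any signs, for all but finitely many ratios $\alpha:\beta$.

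Finally, let $\mathcal D$ be a convex body in $\mathbb R^d$ or a flat cubic torus of side greater than $4$. Fix $\lambda>0$. Given $X_1,\dots,X_n$, let $X_{n+1}\in\mathcal D$ have density proportional to
$$\exp\big(\lambda\,\#\{k\le n:|x-X_k|\le1\}\big).$$

**Theorem C (the continuum).** Almost surely there is a convex body $K$, maximal under inclusion among subsets of $\mathcal D$ of diameter at most $1$, such that:

1. every neighbourhood of $K$ contains all but finitely many $X_n$;
2. $n^{-1}\sum_{k\le n}\delta_{X_k}$ converges weakly to an absolutely continuous probability measure with support $K$.

On the torus, $K$ has constant width $1$, and every body of constant width $1$ lies in the support of its law for the Hausdorff metric.

**Scope.** Some exclusions are necessary. For two isolated sites with $\lambda=(0,-1)$, the second site receives infinitely many particles but has frequency zero. Asymmetric interactions can cycle forever [11, Theorem 2]. I do not classify general resonant matrices. The model (1) is often resonant, and this is the main difficulty in Theorem A.

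**Methods.** The use of $q$ as a Lyapunov function comes from fictitious play [8]. Stable equilibria of a quadratic form also govern positive-probability localisation of reinforced walks [1]. As in [2, 7], we pass from uniform lower bounds to almost sure statements. We do this through the following consequence of Lévy's zero–one law.

> **(L)** Almost surely, if $\limsup_n\mathbb P(E_n\mid\mathcal F_n)>0$, then infinitely many of the events $E_n$ occur.

Positive constants $c,C$ may change from line to line.

## 2. The quadratic form controls the growth

We work with (2) and absorb $X(0)$ into $b$. A site *fires* when it receives a particle. Put
$$t_n=\sum_i z_i(n),\qquad M_n=\max_iY_i(n),\qquad p_i=\frac{e^{Y_i}}{\sum_ke^{Y_k}}.$$
Subtracting a constant from all entries of $B$ does not change the process. Call $P\subseteq V$ *active* if $\liminf_n\big(M_n-\min_{i\in P}Y_i(n)\big)<\infty$.

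**Lemma 1.** Suppose only that the conditional probability that $i$ fires lies in $[p_i/\kappa,\kappa p_i]$, for a constant $\kappa$. Then almost surely $M_n/t_n$ converges to a limit $\gamma$, which lies in a finite set determined by $B$. Moreover, $q\le\gamma$ on $\Delta_P$ for every active $P$.

*Proof.* Normalise $\max b_i=0$. Let $f_n=2b\cdot z(n)+q(z(n))$ and $\Phi_n=f_n/t_n^2$. Then $\Phi_n\le\max B_{ij}$. Also $f_n\le z(n)\cdot Y(n)\le t_nM_n$, so
$$R_n:=M_n/t_n-\Phi_n\ge0.$$
If $i$ fires next, put $\rho_n=M_n-Y_i(n)$. Since $p_i\le e^{Y_i-M_n}$, we have $\mathbb E[\rho_n\mid\mathcal F_n]\le\kappa|V|$. Symmetry of $B$ gives
$$f_{n+1}-f_n=2w_i(M_n-\rho_n)+w_i^2B_{ii}. \tag{3}$$
Hence $t_{n+1}^2(\Phi_{n+1}-\Phi_n)=2w_it_nR_n-2w_i\rho_n+w_i^2(B_{ii}-\Phi_n)$, and so
$$\Phi_{n+1}-\Phi_n\ge cR_n/n-C(1+\rho_n)/n^2, \tag{4}$$
with constants independent of $b$.

The last term is almost surely summable. Thus $\Phi_n$ converges to some $\gamma$, and $\sum R_n/n<\infty$. Since $|R_{n+1}-R_n|=O(1/n)$, we get $R_n\to0$.

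Every limit point $\pi$ of $z(n)/t_n$ satisfies $q(\pi)=\max_i(B\pi)_i=\gamma$. So $B\pi=\gamma$ on the support of $\pi$. Two vectors with this property and the same support have the same constant, because $\pi^{\mathsf T}B\pi'=\pi'^{\mathsf T}B\pi$. Therefore $\gamma$ has finitely many possible values.

Now suppose $b_i\ge-D$ on $P$, and fix $\pi\in\Delta_P$ and $\varepsilon>0$. With probability at least $c(m,D)$, the first $m$ firings follow a prescribed word in $P$ with $z(m)/t_m=\pi+O(1/m)$. Then $\Phi_m\ge q(\pi)-C(1+D)/m$. The remaining errors in (4) have expected sum $O(1/m)$. Taking $m$ large gives
$$\mathbb P(\gamma\ge q(\pi)-\varepsilon)\ge c(D,\varepsilon).$$
Restarting the process does not change $\gamma$, so (L) proves the last assertion. ∎

**Lemma 2.** In model (2), almost surely some core of value $\gamma$ is active.

*Proof.* Work on the event that $\gamma$ takes a given value, and subtract that value from the entries of $B$. Choose $\delta>0$ so that each $\max_{\Delta_P}q$ is either nonnegative or at most $-\delta$. Fix a large $m$ and let $P_n=\{i:Y_i(n)\ge M_n-m^2\}$.

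Suppose $q\le-\delta$ on $\Delta_{P_n}$. With conditional probability $1-O(m^{-1/2})$ we have $\sum_{k<m}\rho_{n+k}\le m^{3/2}$. In that case the next $m$ firings lie in $P_n$. Writing $t=t_{n+m}-t_n$ and using (3),
$$2t\min_{k<m}M_{n+k}-Cm^{3/2}\le f_{n+m}-f_n\le2tM_n-\delta t^2.$$
Thus $M$ falls by $cm$ within $m$ steps.

Divide time into blocks, ending each at such a fall or after $m$ steps. A block starting with $q\le-\delta$ on $\Delta_{P_n}$ has expected increment at most $-cm/2$. If all late blocks were of this kind, the martingale law of large numbers would contradict $M_n/n\to0$.

Hence some active $P$ has $\max_{\Delta_P}q\ge0$, with equality by Lemma 1. Take a maximiser with minimal support $U$. It is an interior maximum on $\Delta_U$, so $q$ is concave there. Concavity is strict, since a null direction would lead to a maximiser with smaller support. ∎

## 3. The final support

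The process *restricted to* $W\subseteq V$ is the one in which only sites of $W$ may fire. It can be coupled with the unrestricted process so that, given the restricted path, the two agree up to time $\theta\le\infty$ with probability
$$\prod_{n<\theta}(1+\eta_n)^{-1},\qquad \eta_n=\frac{\sum_{j\notin W}e^{Y_j(n)}}{\sum_{k\in W}e^{Y_k(n)}}. \tag{5}$$

### Coordinates around a core

Fix a core $U$ with maximiser $\pi$, and subtract its value from the entries of $B$. Then $B_U$ is negative semidefinite with kernel $\mathbb R\pi$. Write $B_{ik}=-\langle a_i,a_k\rangle$ for $i,k\in U$, where $a_i\in\mathbb R^{|U|-1}$ and $\sum\pi_ia_i=0$.

The $a_i$ are the vertices of a simplex containing $0$ in its interior. A system $\langle\xi,a_i\rangle=v_i$, $i\in U$, has a unique solution $\xi$ whenever $\pi\cdot v=0$. If $|U|=1$, all these vectors are zero.

For $j\in V$ put $d_j=(B\pi)_j$, and define $a_j$ by $\langle a_j,a_i\rangle=d_j-B_{ij}$ for $i\in U$. Set
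$$A_{jk}=B_{jk}+\langle a_j,a_k\rangle,\qquad\text{so that } A_{ij}=d_j\text{ for } i\in U.$$
Define coordinates $s\in\mathbb R^{|U|-1}$ and $H\in\mathbb R^V$ by
$$Y_j=\pi\cdot Y+H_j-\langle a_j,s\rangle,\qquad H=0\text{ on }U.$$
When a site $k$ with $d_k=0$ fires,
$$s\mapsto s+w_ka_k,\qquad H_j\mapsto H_j+w_kA_{jk}.$$

We assume the following hypothesis. It is vacuous for nonresonant matrices, and Section 4 verifies it for (1) when all $\lambda_i$ have the same sign.

> **(T)** For every core $U$ and every $j\notin U$ with $d_j=0$, we have $a_j\in\operatorname{conv}\{a_i:i\in U\}$ and $A_{jj}\ge0$. If $A_{jj}=0$, then $(a_j,w_j)=(a_i,w_i)$ for some $i\in U$.

Call $S\supseteq U$ *flat* if $A$ vanishes on $S\times S$. By (T), each $k\in S$ then has a unique *twin* $\bar k\in U$ with the same $a$ and $w$. For flat $S$, put
$$T=\{k\notin S:A_{ik}=0\text{ for all }i\in S\},\qquad J=V\setminus(S\cup T).$$

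Lemmas 3 and 4 concern the process restricted to $S\cup T$. In this process $H$ is constant on $S$, and $H|_T$ changes only when a site of $T$ fires. By the convex hull condition in (T),
$$\mathbb P(k\text{ fires}\mid\mathcal F_n)\le e^{H_k}. \tag{6}$$
Let $\ell\ge1$ bound all $|a_j|$, $w_j|a_j|$ and $w_k|A_{jk}|$.

**Lemma 3 (confinement).** For every $D$ and all sufficiently large $K$ there are $r,C$ with the following property. Let $g_n$ be adapted, with increments bounded by $\ell$. Let $\theta$ be a stopping time before which $H\le D$ on $S\cup T$. Then
$$\mathbb E\sum_{n\le\theta}e^{g_n+K|s_n|}\le2e^{g_0+K|s_0|}+C\,\mathbb E\sum_{n<\theta}e^{g_n}\mathbf 1_{|s_n|\le r}.$$

*Proof.* We have $\max_{i\in U}\langle-a_i,s\rangle\ge2c|s|$. So, with probability at least $1-|V|e^{D-c|s|}$, the next site $k$ satisfies $\langle a_k,s\rangle\le-c|s|$. For large $|s|$, such a firing reduces $|s|$ by a fixed positive amount. Choosing $K$ and then $r$ large gives, for $n<\theta$,
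$$\mathbb E[e^{g_{n+1}+K|s_{n+1}|}\mid\mathcal F_n]\le\tfrac12e^{g_n+K|s_n|}+Ce^{g_n}\mathbf 1_{|s_n|\le r}. \tag{7}$$
Sum over $n<\theta\wedge N$ and let $N\to\infty$. ∎

The next lemma shows that the rare firings in $T$ form a process with matrix $A_T$, in the sense of Lemma 1. Let $k_1,k_2,\dots$ be these firings, at times $\tau_1<\tau_2<\cdots$. Put $\tau_0=0$ and $\mathcal G_m=\sigma(k_1,\dots,k_m)$.

**Lemma 4 (rare firings).** Suppose initially $|s|\le D$ and $H\le D$ on $S$. There are $L_0,\kappa$, depending on $D$, such that whenever $\max_TH\le-L_0$ at $\tau_0,\dots,\tau_m$, we have $\tau_{m+1}<\infty$ and
$$\kappa^{-1}\hat p_k\le\mathbb P(k_{m+1}=k\mid\mathcal G_m)\le\kappa\hat p_k,\qquad \mathbb E[e^{|s(\tau_{m+1})|}\mid\mathcal G_{m+1}]\le\kappa.$$
Here $\hat p_k=e^{H_k}/\sum_{l\in T}e^{H_l}$, evaluated at $\tau_m$.

*Proof.* First take $m=0$. Put $\varepsilon=\sum_Te^{H_l}$ and $N=\mathbb E\sum_{n<\tau_1}\mathbf 1_{|s_n|\le r}$. When $|s|\le r$, site $k$ fires with probability at least $ce^{H_k}$. Hence
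$$\mathbb P(k_1=k)\ge ce^{H_k}N,\qquad N\le C/\varepsilon.$$
Lemma 3 gives $\mathbb E\sum_{n<\tau_1}e^{K|s_n|}\le2e^{K|s_0|}+CN$. In particular $\tau_1<\infty$, and (6) gives $1\le\varepsilon(2e^{K|s_0|}+CN)$. Using (6) again,
$$\mathbb P(k_1=k)\ge c\hat p_k\big(1-2\varepsilon e^{K|s_0|}\big),$$
$$\mathbb E[e^{K|s(\tau_1)|};k_1=k]\le C\hat p_k\big(1+\varepsilon e^{K|s_0|}\big).$$

Both bounds hold for arbitrary $s_0$ and are affine in $e^{K|s_0|}$. Apply them at $\tau_m$ and condition on $\mathcal G_m$, which determines $H|_T$. Put $e_m=\mathbb E[e^{K|s(\tau_m)|}\mid\mathcal G_m]$. If $\varepsilon e_m\le1/4$, we obtain the asserted probability bounds and $e_{m+1}\le5C/(2c)$. For large $L_0$, the condition $\varepsilon e_m\le1/4$ therefore propagates by induction. ∎

### The key estimate

The estimate will be used on two time scales. Let $F$ be either empty, or a set with $U\subseteq F\subsetneq S$ such that $A_{ij}=0$ for all $i\in F$ and $j\in V$. Put $h=\max_{V\setminus F}H$.

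Call $P\subseteq V\setminus F$ *$D$-leading* in a given state if
$$|s|\le D,\qquad \max_VH\le D,\qquad \min_PH\ge h-D.$$
Call $j\in J$ *invasive* if $\sum_{i\in U}\pi_i\max_{k\in S:\bar k=i}A_{jk}>0$.

**Lemma 5.** For every $D$ and all sufficiently large $L$, there are $D'$ and $c>0$ with the following property. From any state in which $S\setminus F$ is $D$-leading, with probability at least $c$ the unrestricted process does one of the following.

(i) It never fires a site of $J$, and it keeps $H<D-L$ on $T$ forever.

(ii) It reaches a state in which $(S\setminus F)\cup\{j\}$ is $D'$-leading, where $j\in T$ or $j$ is invasive.

*Proof.* Fix $h\le D$ at its initial value, and run the process restricted to $S\cup T$. Stop at the first time $\theta$ at which $H_k\ge h-L$ for some $k\in T$, or $H_j\ge h+L$ for some $j\in J$. Say that such a site *triggers*.

Until the last step, constants may depend on $D$ but not on $h$ or $L$. Expectations are first computed with $\theta\wedge N$, and then $N\to\infty$.

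*Step 1: a drift dichotomy.* Given that a site of $S$ with twin $i$ fires, it is $k$ with the constant probability
$$\omega_k=e^{H_k}\Big/\sum_{l\in S:\bar l=i}e^{H_l}.$$
We have $\omega_k\asymp e^h$ on $S\setminus F$, and $\omega_i\ge c$ on $U$. Fix $j\in J$. For $u\in[0,1]$ define
$$m_i(u)=\frac1{w_i}\log\sum_{\bar k=i}\omega_ke^{uw_iA_{jk}},\qquad \psi(u)=\sum_{i\in U}\pi_im_i(u).$$
Then $|m_i(u)|\le Ce^h$. We claim that one of the following holds:
$$\text{(a) }\ \psi(1)\ge ce^h,\qquad\qquad\text{(b) }\ \psi(1/2)\le-ce^h.$$

Suppose $A_{jk}\ne A_{j\bar k}$ for some $k\in S$. Then $k\notin F$, so in its twin class the variable $e^{w_iA_{j\cdot}/2}$ has variance at least $ce^h$. This gives $\psi(1)-2\psi(1/2)\ge ce^h$, and the claim follows. Otherwise $A_{jk}=d_j\ne0$ throughout $S$. Then $F=\emptyset$, $0\le h\le D$ and $\psi(u)=ud_j$, and the claim again follows.

In case (a), $j$ is invasive, because $m_i(1)\le\max_{\bar k=i}A_{jk}$.

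*Step 2: the total rate of $j$.* Take $u=1$ in case (a) and $u=1/2$ in case (b). Solve $\langle\xi,a_i\rangle=\psi(u)-m_i(u)$, so that $|\xi|\le Ce^h$. Put
$$G_n=\exp\big(uH_j(n)+\langle\xi,s_n\rangle\big).$$
A firing in twin class $i$ multiplies $G$ on average by $e^{w_i\psi(u)}$. Before $\theta$, a firing in $T$ has probability at most $|V|e^{h-L}$ and changes $G$ by a bounded factor. So, for large $L$, the drift of $G$ before $\theta$ is at least $ce^hG_n$ in case (a), and at most $-ce^hG_n$ in case (b).

Let $\Sigma_j=\mathbb E\sum_{n\le\theta}e^{H_j(n)+K|s_n|}$, with $K\ge\ell$ large. Lemma 3 gives
$$\Sigma_j\le C+C\,\mathbb E\sum_{n<\theta}e^{H_j(n)}\mathbf 1_{|s_n|\le r}. \tag{8}$$

In case (b), $\mathbb E\sum_{n<\theta}G_n\le Ce^{-h}G_0\le Ce^{-h/2}$. Each summand in (8) is at most $Ce^{(h+L)/2}G_n$. Thus $\Sigma_j\le Ce^{L/2}$.

In case (a), (8) gives $\Sigma_j\le C+Ce^{-h}\mathbb EG_\theta$. Use $e^{H_j(\theta)}\le Ce^{h+L}$ and $e^{\langle\xi,s\rangle}\le1+Ce^he^{K|s|/2}$. By Cauchy–Schwarz,
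$$\Sigma_j\le Ce^L+C\,\mathbb Ee^{H_j(\theta)+K|s_\theta|/2}\le Ce^L+C(e^L\Sigma_j)^{1/2}.$$
Thus $\Sigma_j\le Ce^L$.

*Step 3: the state at $\theta$.* Only sites outside $F$ can change $H_j$. By (6), they fire with probability at most $Ce^h$ per step. Summing over the possible last steps,
$$e^{h+L}\,\mathbb E[e^{|s_\theta|};\ j\text{ triggers}]\le Ce^h\Sigma_j.$$
The expectation on the left is therefore at most $C$ in case (a), and at most $Ce^{-L/2}$ in case (b). Lemma 4 bounds the corresponding expectation for a trigger in $T$ by $\kappa$. Finally,
$$\mathbb E\sum_{n<\theta}\eta_n\le\sum_{j\in J}\Sigma_j\le Ce^L.$$

For large $L$, Markov's inequality now shows that with probability at least $1/2$ all of the following hold:

* no site in case (b) triggers;
* $|s_\theta|\le C$ if $\theta<\infty$;
* $\sum_{n<\theta}\eta_n\le Ce^L$.

By (5), the unrestricted process follows such a path up to $\theta$ with probability at least $\exp(-Ce^L)$. This gives (i) if $\theta=\infty$, and (ii) otherwise. ∎

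**Proposition 6.** Under (T), the set of sites that fire infinitely often is almost surely flat for some core.

*Proof.* Hypothesis (T) passes to principal submatrices. Restart after the last firing outside the final support and use (5). Since there are countably many possible times and states, it suffices to assume that all sites fire infinitely often with positive probability, and to prove that $V$ is flat.

Call a set *persistent* if, for some $D$, it is $D$-leading infinitely often.

*First time scale: $F=\emptyset$.* A set containing $U$ is now persistent exactly when it is active. By Lemma 2, we can fix a core $U$, a flat set $S\supseteq U$, a number $D$ and an event $E$ of positive probability on which:

* all sites fire infinitely often;
* $\gamma$ is the value of $U$, normalised to $0$;
* $S$ is $D$-leading infinitely often, and is maximal among persistent flat sets.

We claim that, on $E$, the set $S\cup\{j\}$ is not persistent if $j\in T$ or $j$ is invasive.

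If $j\in T$ and $A_{jj}=0$, this is the maximality of $S$.

If $j\in T$ and $A_{jj}>0$, choose $v\ge0$ supported on $U$ with $a_j+\sum v_ia_i=0$. Then $q(e_j+v)=A_{jj}>0$, and Lemma 1 applies.

If $j$ is invasive, move each mass $\pi_i$ to a twin $k$ maximising $A_{jk}$. The resulting vector $\pi'$ has $q(\pi')=0$ and $(B\pi')_j>0$. So $q(\pi'+\varepsilon e_j)>0$ for small $\varepsilon$, and Lemma 1 applies again.

By Lemma 5 and (L), alternative (i) occurs from some time on, almost surely on $E$, for every large integer $L$. Hence $J=\emptyset$, and $H_k\to-\infty$ on $E$ for every $k\in T$.

*Second time scale: $F=S$.* Suppose $T\ne\emptyset$. Restart at a suitable late state with $|s|\le D$. After shrinking $E$, we may assume that $\max_TH\le-L_0$ at all times on $E$.

By Lemma 4, the word $k_1k_2\cdots$ satisfies the hypothesis of Lemma 1, with matrix $A_T$ and $Y=H|_T$. If the level $-L_0$ is ever exceeded, continue the word using exactly the probabilities $\hat p$. Since $H$ is bounded above on $E$, the limit in Lemma 1 is at most $0$ there. Thus, on $E$,
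$$x^{\mathsf T}Ax\le0\quad\text{for all }x\ge0\text{ supported on a persistent subset of }T. \tag{9}$$

Some singleton $\{k\}\subseteq T$ is persistent, because $|s|\le D$ infinitely often. By (9) and (T), $A_{kk}=0$. Shrinking $E$ again, choose a flat set $S'\supsetneq S$ that is maximal subject to $S'\setminus S$ being persistent. Let $T',J'$ be its associated sets.

If $j\in T'$, then $(S'\setminus S)\cup\{j\}$ is not persistent. This follows from maximality if $A_{jj}=0$, and from (9) if $A_{jj}>0$. The same holds if $j$ is invasive. Indeed, then $A_{jk}>0$ for some $k\in S'\setminus S$, and $e_j+e_k$ would violate (9).

Lemma 5 and (L) now give $J'=\emptyset$. Therefore $H$ is constant on $S'$, contradicting $H_k\to-\infty$ for $k\in S'\setminus S$. So $T=\emptyset$ and $V=S$. ∎

## 4. Proofs of Theorems A and B

**Proposition 7.** Assume (T), let $S$ be flat, and define $\omega_k$ from the initial state as in Lemma 5. Put $\tilde\pi_k=\pi_{\bar k}\omega_k$ on $S$. In the process restricted to $S$, almost surely $z(n)/t_n\to\tilde\pi$ and
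$$\sum_{\bar k=i}z_k(n)=\pi_it_n+O(\log n).$$
The unrestricted process stays in $S$ with positive probability if and only if $(B\tilde\pi)_j<q(\tilde\pi)$ for all $j\notin S$.

*Proof.* Normalise the value of the core to $0$. By (7) with $g=0$, we have $\sup_n\mathbb Ee^{K|s_n|}<\infty$. Hence $|s_n|=O(\log n)$ almost surely, which gives the displayed estimate. Choices within a twin class are independent with law $\omega$, so $z(n)/t_n\to\tilde\pi$.

Put $\beta_j=(B\tilde\pi)_j=(A\tilde\pi)_j$. If $\beta_j<0$ for all $j\notin S$, then $\eta_n$ decays exponentially, and the product (5) is positive.

Suppose instead that $\beta_j\ge0$ for some $j\notin S$. Solve $\langle\xi,a_i\rangle=\beta_j-\sum_{\bar k=i}\omega_kA_{jk}$. Then $H_j+\langle\xi,s\rangle$ is a submartingale with bounded increments, so almost surely it does not tend to $-\infty$. Hence $\sum_n e^{H_j+K|s|}=\infty$ for $K\ge|\xi|$.

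Apply Lemma 3, stopping when the partial sums of $e^{H_j}\mathbf 1_{|s|\le r}$ first exceed a given constant. It shows that this series also diverges almost surely. Thus $\sum\eta_n=\infty$, and the product (5) is zero. ∎

**Proof of Theorem B.** For nonresonant $B$, the flat sets are the cores. By Propositions 6 and 7, the possible limits are exactly the core maximisers with $d_j<0$ outside the core. These are strict local maxima of $q$.

Conversely, let $\pi$ be a local maximiser with support $U$. Then $q$ is concave on $\Delta_U$. If it were not strictly concave, moving along null directions would lead to a smaller core without changing $B\pi$ on $U$. That would be a resonance. So $U$ is a core. Local maximality gives $d_j\le0$, and nonresonance makes this strict. ∎

**Proof of Theorem A.** First suppose all $\lambda_i$ have the same sign $\epsilon$. Then (1) is (2) with
$$w_i=1/|\lambda_i|,\qquad B_{ij}=\epsilon\lambda_i\lambda_j\mathbf 1_{j\in N[i]}.$$
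We verify (T).

*Attractive case.* Since $B_{ii}+B_{jj}-2B_{ij}\ge0$, the cores are the singletons. For the core $\{i\}$, we have $d_j=0$ exactly when $j\in N[i]$ and $\lambda_j=\lambda_i$. Then $A_{jj}=0$, $a_j=a_i=0$ and $w_j=w_i$.

*Repulsive case.* A core has value $\gamma<0$. Therefore
$$B_U=(B_U-\gamma\mathbf 1\mathbf 1^{\mathsf T})+\gamma\mathbf 1\mathbf 1^{\mathsf T}$$
is negative definite. An edge gives a singular $2\times2$ submatrix, so $U$ is independent. Conversely, every nonempty independent set is a core, with $\pi_i=|\gamma|/\lambda_i^2$.

For $j\notin U$ put $v_i=\mathbf 1_{i\sim j}\lambda_j/\lambda_i$, $i\in U$. Then $(B\pi)_j=\gamma\sum v_i$, and $B_{jk}=\sum_iv_iB_{ik}$ for $k\in U$. So $d_j=0$ means that $v$ is a probability vector. In that case $a_j=\sum v_ia_i$ and
$$A_{jj}=B_{jj}-v^{\mathsf T}B_Uv=\lambda_j^2\big(|N[j]\cap U|-1\big)\ge0.$$
If equality holds, $j$ has exactly one neighbour $i$ in $U$, and $\lambda_j=\lambda_i$. This proves (T).

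A set is flat exactly when its sites can be assigned twins in a core with $B_{kl}=B_{\bar k\bar l}$ and $w_k=w_{\bar k}$. In both cases this says that the set is admissible. Starting from $x$, the vector $(\tilde\pi_k/w_k)_k$ is proportional to $\nu=\nu^{S,x}$, and $B\tilde\pi$ is a positive multiple of $(\lambda_j\nu(N[j]))_j$. Every $x\ge X(0)$ is reached with positive probability. Propositions 6 and 7 now give the theorem.

Finally, suppose both signs occur. From any state, run the process restricted to the positive sites. After $n$ steps its total rate is at least $e^{cn}$, whereas each negative site has rate at most $1$. So the product (5) is uniformly bounded below. By (L), negative sites fire only finitely often. They satisfy the stability inequality automatically, so the attractive case completes the proof. ∎

**Examples.**

1. On the cycle with positive parameters, an edge $\{k,k+1\}$ with common parameter $\lambda$ is stable when $\lambda_{k-1}(1-p)<\lambda$ and $\lambda_{k+2}p<\lambda$. Here $p/(1-p)=e^{\lambda r}$ for the integer $r=x_{k+2}-x_{k-1}$. This is the condition $z_1<r<z_2$ of [2].

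2. On a cycle of length at least $4$ with constant $\lambda<0$, a stable support consists of blocks of one or two sites, separated by single sites. The only further condition is $2x_j<x_{j-3}+x_{j+3}$ whenever $j$ separates two blocks of size two. These inequalities can be satisfied exactly when some block has size one. This describes all possible final supports in the repulsive case of [11].

3. In the $(\alpha,\beta)$ model with $\beta<\alpha<0$, the cores are the independent sets and there are no resonances. The process localises, with equal frequencies, on a maximal independent set.

## 5. Proof of Theorem C

Notation is reset in this section, and $B(x,r)$ denotes a closed ball. Let $\mu$ be normalised volume on $\mathcal D$, and put
$$N_n(x)=\#\{k\le n:|x-X_k|>1\},\qquad \mu_n=e^{-\lambda N_n}\mu,$$
$$Z_n=\mu_n(\mathcal D),\qquad L_n=-\log Z_n.$$
Then $X_{n+1}$ has conditional law $p_n=\mu_n/Z_n$, and $\mu_n$ decreases to a measure $\mu_\infty$. Directly from the definitions,
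$$\mathbb P\big(\lambda N_n(X_{n+1})>L_n+\sqrt n\mid\mathcal F_n\big)\le e^{-\sqrt n}. \tag{10}$$

For $\Omega\subseteq\mathcal D$, let $\Omega^*$ be the set of points at distance greater than $1$ from some point of $\Omega$. Convexity of balls gives two facts.

* **(G1)** If $x\in\operatorname{conv}\{x_i\}$, then $N_n(x)\le\sum_i N_n(x_i)$.
* **(G2)** If every closed half-space meeting $\Omega$ contains at least $m$ of the first $n$ points, then $N_n\ge m$ on $\Omega^*$.

On the torus we apply these only to configurations inside one unit ball. Since the side exceeds $4$, that ball lifts isometrically to $\mathbb R^d$, and its intersection with any other unit ball is convex.

**Lemma 8.** For every Borel set $\Omega$,
$$\mathbb E[\mu_n(\Omega)-\mu_\infty(\Omega)\mid\mathcal F_n]\le\mu_n(\Omega^*).$$
In particular, if $\mu(\Omega)>0$, then $\mathbb P(\mu_\infty(\Omega)=0\mid\mathcal F_n)\le\mu_n(\Omega^*)/\mu_n(\Omega)$.

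*Proof.* The expected one-step loss of $\mu_n(\Omega)$ is
$$\frac{1-e^{-\lambda}}{Z_n}\,(\mu_n\otimes\mu_n)\{(x,y):x\in\Omega,\ |x-y|>1\}.$$
Every such pair has $y\in\Omega^*$. Exchanging $x$ and $y$ shows that $\mu_n(\Omega^*)$ has at least this expected loss. Sum over time. ∎

### Step 1: $L_n=o(n)$ almost surely

By (L), it suffices to prove the following. For each $\varepsilon>0$, the probability that $\limsup L_n/n\le\varepsilon$ is bounded below, uniformly when $\mu$ is replaced by any absolutely continuous probability measure on $\mathcal D$.

We use the Yao–Yao theorem [12], in the form proved by Lehec [5]:

> If a finite Borel measure on $\mathbb R^k$ vanishes on hyperplanes, then $\mathbb R^k$ can be partitioned into $2^k$ convex cones of equal mass so that every hyperplane misses the interior of at least one cone.

Lift by $x\mapsto(x,|x|^2)$, which turns spheres into hyperplanes, and iterate $j$ times. An absolutely continuous measure is then divided into $2^{(d+1)j}$ cells of equal mass. Any sphere separates points in at most a fraction $(1-2^{-d-1})^j$ of the cells. On the torus, a unit sphere is covered by at most $3^d$ Euclidean spheres in a fundamental cube.

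Say that $y$ *cuts* a cell if $\mathbf 1_{|x-y|>1}$ is not constant on it. Before drawing $X_l$, take $j$ of order $\sqrt l$ to obtain a partition, up to a null set, such that:

* every cell has $p_{l-1}$-mass at least $e^{-C\sqrt l}$;
* for every $y$, the cells cut by $y$ have total $p_{l-1}$-mass at most $e^{-\sqrt l}$.

The choice can be made measurably. Indeed, with room to spare, both properties survive small total variation perturbations, and $L^1$ is separable.

Let $Q_l$ be the cell containing $X_l$. Let $c_m(y)$ be the number of $l\le m$ such that $y$ cuts $Q_l$. For fixed $y$ and large $k$,
$$\mathbb P(c_m(y)>2k)\le\Big(\sum_{l>k}e^{-\sqrt l}\Big)^k\le e^{-k^{3/2}/2}.$$
Since $dp_m/d\mu\le e^{\lambda m}$, integrating over $y$ gives
$$\mathbb P(c_m(X_{m+1})>2k)\le e^{\lambda m-k^{3/2}/2}. \tag{11}$$

For $l\le n$, restrict the integral $Z_n/Z_{l-1}=\int e^{-\lambda(N_n-N_{l-1})}dp_{l-1}$ to $Q_l$. This gives
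$$L_n\le L_{l-1}+C\sqrt l+\lambda\sum_{m=l+1}^n\big(\mathbf 1_{|X_l-X_m|>1}+\mathbf 1_{X_m\text{ cuts }Q_l}\big).$$
Summing over $l$,
$$nL_n\le Cn^{3/2}+\sum_{m<n}\big(L_m+\lambda N_m(X_{m+1})+\lambda c_m(X_{m+1})\big). \tag{12}$$

Cover $\mathcal D$ by finitely many sets of diameter at most $1$. One of them has mass at least $c_0=c_0(\mathcal D)$. Fix a large $M$. With probability at least $c_0^M$, the first $M$ points all lie in this set. In that case $L_m\le\log(1/c_0)$ and $N_m(X_{m+1})=0$ for $m<M$.

By (10), with conditional probability at least $1/2$ we then have $\lambda N_m(X_{m+1})\le L_m+\sqrt m$ for all $m\ge M$. By (11), the probability that
$$c_m(X_{m+1})>2\lceil(m\vee M)^{3/4}\rceil\quad\text{for some }m$$
is $o(c_0^M)$.

Put $S_n=\sum_{m<n}L_m$. With probability at least $c_0^M/4$, inequality (12) therefore gives $nL_n\le2S_n+Cn^{7/4}$ for all $n\ge M$. Consequently,
$$\frac{S_{n+1}}{(n+1)(n+2)}\le\frac{S_n}{n(n+1)}+Cn^{-5/4}.$$
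Since $S_M\le CM$, we obtain $\limsup L_n/n\le CM^{-1/4}$. All constants are independent of the initial measure, so Step 1 is complete.

### Step 2: $Z_\infty>0$ almost surely

By Step 1 and (10), only $o(n^2)$ pairs among the first $n$ points are more than $1$ apart. So $n-o(n)$ of these points satisfy $N_n(X_k)=o(n)$, uniformly. After discarding another $o(n)$, we may assume that they lie in a unit ball centred at one of them. Call the remaining points *good*.

The density of $X_m$ is at most $C/Z_{m-1}$. By Borel–Cantelli, eventually $X_m$ is at distance at least $Z_{m-1}m^{-d-2}$ from every affine span of at most $d$ earlier points. On the torus, apply this to all lifts in a fixed large cube. The finitely many exceptional distances are almost surely positive.

Thus every simplex spanned by $d+1$ good points has volume at least $e^{-o(n)}$. Hence there is $r_n=e^{-o(n)}$ such that every slab of width $r_n$ contains at most $d$ good points.

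By the centrepoint theorem [6, §1.4], there is a point such that every closed half-space containing it contains at least a fraction $1/(d+1)$ of the good points. Let $\Omega_n$ be the ball of radius $r_n$ about this point. For large $n$, every closed half-space meeting $\Omega_n$ contains at least $n/(d+2)$ good points.

In particular, $\Omega_n$ lies in the convex hull of the good points. Carathéodory's theorem and (G1) give $N_n=o(n)$ on $\Omega_n$. Together with (G2), this yields
$$\mu_n(\Omega_n)\ge e^{-o(n)},\qquad \mu_n(\Omega_n^*)\le e^{-\lambda n/(d+2)}.$$
Lemma 8 gives $\mathbb P(Z_\infty=0\mid\mathcal F_n)\to0$ almost surely. Hence $Z_\infty>0$ almost surely.

### Step 3: identification of the limit

Now $p_n\to p_\infty=\mu_\infty/Z_\infty$ in total variation. By the martingale law of large numbers, the empirical measure converges weakly to $p_\infty$.

Let $A$ be the set of accumulation points of $(X_n)$, and let
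$$K=\{x\in\mathcal D:|x-a|\le1\text{ for all }a\in A\}.$$
This set is compact and convex. We have $N_\infty=\infty$ outside $K$, and $N_\infty<\infty$ in its interior. Since $Z_\infty>0$, it follows that $K$ is a convex body and is the support of $p_\infty$. In particular $K\subseteq A$.

We will show that $A=K$. This gives both the maximality of $K$ and assertion 1.

Write $\#_n(O)$ for the number of the first $n$ points in $O$, and $\Lambda_n(O)=\sum_{m<n}p_m(O)$. Apply Lévy's extension of the Borel–Cantelli lemma to finite unions of rational balls. Almost surely, whenever a compact set $O_1$ lies in a relatively open set $O_2$,
$$\#_n(O_1)\le2\Lambda_n(O_2)+O(1),\qquad \Lambda_n(O_1)\le2\#_n(O_2)+O(1). \tag{13}$$
Constants below may be random.

Suppose $a\in A\setminus K$. Choose the origin and $r>0$ so that $B(0,3r)\subseteq K$. Then $A\subseteq B(0,1-3r)$. Let $x_0=\sigma a\in\partial K$, where $0<\sigma<1$. This point is interior to $\mathcal D$. Define the shells
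$$R_\eta=\big\{y\in\mathcal D:\ |y|\le1-r,\ \big||y-x_0|-1\big|\le\eta\big\}.$$

*A fixed shell receives few points.* Put $\eta_0=(1-\sigma)r/2$. For $y\in R_{\eta_0}$,
$$1-\eta_0\le|y-x_0|\le(1-\sigma)(1-r)+\sigma|y-a|,$$
so $|y-a|\ge1+\eta_0$. Choose neighbourhoods $O$ of $a$ and $O'$ of $R_{\eta_0}$ at distance greater than $1$ from each other. Then
$$p_n(O)\le e^{-\lambda\#_n(O')}/Z_\infty.$$
Since $a\in A$, we have $\sum p_n(O)=\infty$. Thus $\lambda\#_n(O')\le2\log n$ on an infinite set $I$ of times. By (13),
$$\Lambda_n(R_{\eta_0})\le C\log n\qquad\text{for large }n\in I. \tag{14}$$

*A thin shell receives far fewer.* Let $\eta$ be small and put $\tau=1-\eta/r$. For $y\in R_\eta$ and $0<t\le\tau$,
$$|ty-x_0|\le t(1+\eta)+(1-t)(1-3r)\le1-2\eta.$$
Hence the sets $\tau^jR_\eta$ are pairwise disjoint. For $0\le j\le\eta^{-1/2}$ they lie in $R_{\eta_0}$.

By (G1), $N_m(\tau^jy)\le N_m(y)+N_\infty(0)$. So each of these sets has $\mu_m$-mass at least $c\,\mu_m(R_\eta)$. Therefore, with $C$ independent of $\eta$ and $m$,
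$$p_m(R_\eta)\le C\sqrt\eta\,p_m(R_{\eta_0}). \tag{15}$$

*Mass survives outside $K$.* Recall that $A\subseteq B(x_0,1)\cap B(0,1-3r)$. So all but finitely many of the points $X_k$ in $B(x_0,\eta/2)^*$ lie in a compact subset of the relative interior of $R_\eta$. By (13)–(15), we can fix $\eta$ so small that $B(x_0,\eta/2)\subseteq\mathcal D$ and
$$\lambda N_n\le\tfrac12\log n\quad\text{on }B(x_0,\eta/2),\qquad\text{for all large }n\in I.$$
For such $n$, every $p_m$ with $m\le n$ has density at least $n^{-1/2}$ there with respect to $\mu$. By (13), every fixed sub-ball contains at least $c\sqrt n$ of the first $n$ points.

Choose a rational ball $\Omega\subseteq B(x_0,\eta/4)\setminus K$. There is a finite family of sub-balls of $B(x_0,\eta/2)$ such that every closed half-space meeting $\Omega$ contains one of them. By (G2), for large $n\in I$,
$$\mu_n(\Omega^*)\le e^{-c\sqrt n},\qquad\text{while}\qquad\mu_n(\Omega)\ge cn^{-1/2}.$$
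Lemma 8 and Lévy's zero–one law, applied simultaneously to all rational balls, give $\mu_\infty(\Omega)>0$. This contradicts $\Omega\cap K=\emptyset$. Hence $A=K$.

### Step 4: the torus

On the torus, $K$ lifts to a maximal set of diameter $1$ in $\mathbb R^d$. These are exactly the bodies of constant width $1$ [3, Chapter 7].

Let $K_0$ be any such body, with $0$ in its interior, and put $\Omega=(1-\varepsilon)K_0$. Choose finitely many balls in $K_0$ so that every closed half-space meeting $\Omega$ contains one of them. For any $m$ and a suitable $n$, with positive probability the first $n$ points all lie in $K_0$, with at least $m$ in each ball.

On this event $\mu_n=\mu$ on $\Omega$, and $\mu_n(\Omega^*)\le e^{-\lambda m}$. Lemma 8 gives
$$\mathbb E[\mu(\Omega\setminus K)\mid\mathcal F_n]\le e^{-\lambda m}.$$
Thus $\mu(K_0\setminus K)$ is arbitrarily small with positive probability. Bodies of constant width $1$ on the torus form a compact family, and none properly contains another. So $K$ is arbitrarily close to $K_0$ with positive probability. ∎
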